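# A short proof of uniqueness for the hyperbolic inverse problem with partial boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirichlet-to-Neumann map on an open part of the boundary determines a self-adjoint wave operator up to a diffeomorphism and a gauge transformation, provided the observation time exceeds twice the largest distance to that part. We give a short proof of the full global theorem. The data define a unitary operator between the two $L^2$ spaces. An elementary argument with distance functions shows that it conjugates continuous functions to continuous functions. It therefore has the form $b\mapsto c\,(b\circ\psi)$, and $\psi$ and $c$ are the required diffeomorphism and gauge.

## 1. Introduction

### The theorem

A *system* $(M,g,A,V)$ consists of a compact connected Riemannian manifold $(M,g)$ with nonempty boundary, a real 1-form $A$, and a real function $V$, all smooth up to the boundary. Let $\nu$ be the exterior unit normal, and put
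$$P=(d+iA)^*(d+iA)+V,\qquad Nu=(du+iAu)(\nu).$$
A *wave* is a solution $u\in C^\infty(\mathbb R\times M)$ of $u_{tt}+Pu=0$. For $f\in C_c^\infty(\mathbb R\times\partial M)$, let $u^f$ be the wave with boundary values $f$ that vanishes for $t\ll0$. The Dirichlet-to-Neumann map is $\Lambda f=Nu^f$. We write $d(x,y)$ for the distance within $M$, and $M^\circ$ for the interior of $M$.

**Theorem.** *Let $(M_j,g_j,A_j,V_j)$, $j=1,2$, be systems whose boundaries share a nonempty open subset $\Gamma$, with the same smooth structure. Let*
$$T>T_*:=\max_{x\in M_1}d_1(x,\Gamma).$$
*Suppose that $\Lambda_1f=\Lambda_2f$ on $(-T,T)\times\Gamma$ for all $f\in C_c^\infty((-T,T)\times\Gamma)$. Then there are a diffeomorphism $\psi:M_1\to M_2$ and a function $c$ on $M_1$ with $|c|=1$, both smooth up to the boundary, such that $\psi|_\Gamma=\mathrm{id}$, $c|_\Gamma=1$, and*
$$\psi^*g_2=g_1,\qquad \psi^*A_2=A_1-ic^{-1}dc,\qquad V_2\circ\psi=V_1.\tag{1}$$

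Taking $M_1=\overline\Omega$, $M_2=\overline{\Omega_0}$, $\Gamma=\Gamma_0$ and $T=T_0/2$, and translating time, gives Theorem 1.1 of Eskin [E1]. As there, the condition on $T$ involves only the first system, and no coefficient is assumed known on $\Gamma$.

### Previous results

The boundary control method is due to Belishev [B1], and on manifolds to Belishev and Kurylev [BK]. Katchalov and Kurylev [KK] treated spectral data on part of the boundary, and Kurylev and Lassas [KL] showed how to continue the data in time. See also [B2, KKL].

The two closest proofs of the theorem, with partial data and this time bound, are the following.

* **Eskin [E1, E2].** The local step uses boundary determination by symbol calculus, a characteristic initial value problem, and geometric optics. The global step removes known regions one at a time. It uses a Runge theorem, an analysis of focal points and reflections, and extension of diffeomorphisms.
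* **Kurylev, Oksanen and Paternain [KOP].** Their theorem also covers Hermitian vector bundles, and is stated with the time condition on both manifolds. They determine the boundary metric and the cut distance, recover the coefficients locally with localized waves, and glue the local reconstructions.

Non-iterative proofs are known in related settings. For sources in an open subset of a manifold without boundary, see [HLOS] and, with lower order terms, [SS]. For data on the whole boundary, Belishev's algebraic method uses the fact that distances to boundary subsets generate $C(M)$; see [BD]. This fact fails for partial data, because behind an obstacle distinct points can have the same distance to every point of $\Gamma$. See the involute example in [PS].

### What is new

The theorem is known, and the contribution is the proof. To my knowledge its new points are these.

1. The continuous functions that correspond under the unitary operator form an algebra closed under $a\mapsto d(\cdot,a^{-1}(0))$. Every closed algebra with this property that contains the distances to $\Gamma$ and to its points is all of $C(M;\mathbb R)$. These two facts (Lemmas 4 and 5) replace both the local reconstruction and the global iteration.
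2. A symmetry argument removes the need for boundary determination (Lemma 3).

The equality of the data is used once, in Lemma 3, so there is no loss of observation time to track. The metric, the gauge and both potentials are then read off from one operator identity. The proof uses no special solutions, cut locus analysis, controllability in higher Sobolev norms, layer stripping or gluing.

Several ideas are borrowed. Lemmas 1 and 2 are forms of the classical Blagoveshchenskii identity and of approximate controllability, and we prove both. Odd extension of sources, unitary copies of the system, distance functions as operators, and the enlargement of subspaces by wave propagation come from Belishev's work [B2, B3, BD]. Locating a point on a minimizing geodesic by two distances is standard [KKL, HLOS]. The final step is in the spirit of [ABE].

## 2. Results used without proof

Sections 2 and 3 concern a single system. Write $E^r=\{x\in M:d(x,E)<r\}$. For an open set $O$, let $L^2(O)\subset L^2(M)$ consist of the functions vanishing almost everywhere outside $O$.

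**The direct problem** (see [KKL, Chapter 2]). The wave $u^f$ exists and is unique. The Dirichlet realization of $P$ is self-adjoint and bounded below. The space $\mathcal D=\bigcap_k\operatorname{Dom}(P^k)$ consists of the $w\in C^\infty(M)$ with $P^kw|_{\partial M}=0$ for all $k\ge0$. Put
$$\operatorname{Cos}(t)=\cos(t\sqrt P).$$
This operator is bounded and self-adjoint, even if $P$ has negative eigenvalues. For $w\in\mathcal D$, the function $\operatorname{Cos}(t)w$ is the unique wave with zero boundary values and Cauchy data $(w,0)$ at $t=0$.

**Finite speed of propagation.** If the Cauchy data of a wave $u$ at time $t_0$, and its boundary values at all times, vanish outside $E$, then $u(t,x)=0$ whenever $d(x,E)>|t-t_0|$.

**Unique continuation** (Tataru [Ta]; in this form, [KOP, Theorem 2.3]). *Let $E\subset\partial M$ be nonempty and open in $\partial M$. If a wave $v$ satisfies $v=Nv=0$ on $(-r,r)\times E$, then $v(0,\cdot)=0$ on $E^r$.*

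The same conclusion holds if $E$ is open in $M$ and $v=0$ on $(-r,r)\times E$. Indeed, given $x\in E^r\setminus E$, choose $p\in E\cap M^\circ$ with $d(x,p)<r$. Remove from $M$ a small ball about $p$ with closure in $E\cap M^\circ$, and apply the boundary statement to the new boundary sphere.

Tataru's theorem is the only deep input. It concerns a single operator, and [E1, E2, KOP] also use it without proof. The other tools are textbook facts, named where they are used.

## 3. Sources that are odd in time

For a nonempty open set $\Sigma\subset\partial M$, let $\mathcal F(\Sigma,r)$ be the space of $f\in C_c^\infty((-r,r)\times\Sigma)$ that are odd in $t$. Define
$$Wf=u^f(0),\qquad (\tau_tf)(s)=\tfrac12\big(f(s+t)+f(s-t)\big),\qquad Kf(t)=\tfrac14\int_{-t}^t\Lambda f(s)\,ds.$$
Note that $\tau_tf$ is again odd.

**Lemma 1.** *Let $f,h\in\mathcal F(\Sigma,r)$. Let $w\in\mathcal D$, and put $v(t)=\int_0^t\operatorname{Cos}(s)w\,ds$. Then $Wf\in\mathcal D$, and*
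$$\operatorname{Cos}(t)Wf=\tfrac12\big(u^f(t)+u^f(-t)\big)=W\tau_tf,\tag{2}$$
$$\langle w,Wh\rangle=\tfrac12\int_{\mathbb R}\int_{\partial M}Nv\,\bar h\,dS\,dt,\tag{3}$$
$$\langle Wf,Wh\rangle=\int_{\mathbb R}\int_{\partial M}Kf\,\bar h\,dS\,dt.\tag{4}$$

*Proof.* The boundary value of $P^kWf$ is $(-1)^k\partial_t^{2k}f(0)=0$, so $Wf\in\mathcal D$. The middle term of (2) is a wave with Cauchy data $(Wf,0)$, and its boundary values vanish because $f$ is odd. This gives the first equality in (2). The second follows from invariance under time translation.

The function $v$ is an odd wave with zero boundary values and Cauchy data $(0,w)$. By Green's formula,
$$\frac d{dt}\Big(\langle v_t,u^h\rangle-\langle v,u^h_t\rangle\Big)=\langle v,Pu^h\rangle-\langle Pv,u^h\rangle=\int_{\partial M}Nv\,\bar h\,dS.$$
Integrating over $t<0$ gives (3), since $Nv\,\bar h$ is even. For $w=Wf$, equation (2) gives $Nv=2Kf$, and (4) follows. ∎

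**Lemma 2.** *Let $r>0$, and let $E$ be nonempty.*

*(a) If $E$ is open in $\partial M$, then $W\mathcal F(E,r)$ is a dense subspace of $L^2(E^r)$.*

*(b) If $E$ is open in $M$, then the spaces $\operatorname{Cos}(t)L^2(E)$, $|t|<r$, span a dense subspace of $L^2(E^r)$.*

*Proof.* In either case call the subspace $H_r$. Finite speed gives $H_r\subset L^2(E^r)$; in (b) we use that $C_c^\infty(E\cap M^\circ)$ is dense in $L^2(E)$. It remains to show that every $w\perp H_r$ vanishes on $E^r$.

For $0<\varepsilon<r$, take $0\le\chi_\varepsilon\in C_c^\infty(-\varepsilon,\varepsilon)$ with integral $1$, and put
$$w_\varepsilon=\int\chi_\varepsilon(s)\operatorname{Cos}(s)w\,ds.$$
By the spectral theorem, $w_\varepsilon\in\mathcal D$ and $w_\varepsilon\to w$ in $L^2$. For $|s|<\varepsilon$ we have $\operatorname{Cos}(s)H_{r-\varepsilon}\subset H_r$. This follows from (2) in case (a), and from $2\operatorname{Cos}(s)\operatorname{Cos}(t)=\operatorname{Cos}(t+s)+\operatorname{Cos}(t-s)$ in case (b). Hence $w_\varepsilon\perp H_{r-\varepsilon}$.

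Let $I=(-r+\varepsilon,r-\varepsilon)$. In case (a), apply (3) to $w_\varepsilon$. The odd function $Nv$ is orthogonal to all odd test functions on $I\times E$, so it vanishes there. Differentiating in $t$ gives $N\operatorname{Cos}(t)w_\varepsilon=0$ on $I\times E$. In case (b), the orthogonality says directly that $\operatorname{Cos}(t)w_\varepsilon=0$ on $I\times E$.

In both cases, unique continuation for the wave $\operatorname{Cos}(t)w_\varepsilon$ gives $w_\varepsilon=0$ on $E^{r-\varepsilon}$. Let $\varepsilon\to0$. ∎

## 4. The unitary operator

From now on we assume the hypotheses of the theorem. A subscript $j$ refers to the $j$-th system. Put $\mathcal F=\mathcal F(\Gamma,T)$, and define a smooth positive function $\sigma$ on $\Gamma$ by $dS_2=\sigma^2dS_1$.

**Lemma 3.** *There is a unitary operator $U:L^2(M_2)\to L^2(M_1)$ such that*

*(a) $UW_2f=W_1(\sigma f)$ for $f\in\mathcal F$;*

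*(b) $UL^2(\Sigma_2^r)=L^2(\Sigma_1^r)$ for nonempty open $\Sigma\subset\Gamma$ and $0<r\le T$;*

*(c) $U\operatorname{Cos}_2(t)=\operatorname{Cos}_1(t)U$ for all $t\in\mathbb R$, and $UP_2U^{-1}=P_1$. In particular, $U\mathcal D_2=\mathcal D_1$.*

*Proof.* By hypothesis, $K_1f=K_2f=:Kf$ on $(-T,T)\times\Gamma$ for $f\in\mathcal F$. Put $Q(f,h)=\langle W_1f,W_1h\rangle$ for $f,h\in\mathcal F$. By (4),
$$\langle W_2f,W_2h\rangle=Q(f,\sigma^2h).$$
The left side and $Q$ are both Hermitian forms, so $Q(f,\sigma^2h)=Q(\sigma^2f,h)$. Hence $Q(f,mh)=Q(mf,h)$ whenever $m$ is a real polynomial in $\sigma^2$. By (4), this identity reads
$$\iint m\,Kf\,\bar h\,dS_1dt=\iint m\,f\,\overline{Kh}\,dS_1dt.$$
On the compact supports of $f$ and $h$, the function $\sigma$ is a uniform limit of such polynomials. So the identity also holds for $m=\sigma$. Replacing $h$ by $\sigma h$, we obtain
$$\langle W_2f,W_2h\rangle=\langle W_1(\sigma f),W_1(\sigma h)\rangle.$$
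Multiplication by $\sigma$ is a bijection of each $\mathcal F(\Sigma,r)$. By Lemma 2(a), formula (a) therefore defines a unitary operator $L^2(\Gamma_2^T)\to L^2(\Gamma_1^T)$ satisfying (b).

Fix $r\in(T_*,T)$. Then $\Gamma_1^r=\Gamma_1^T=M_1$, so (b) gives $L^2(\Gamma_2^r)=L^2(\Gamma_2^T)$. The open set $\{r<d_2(\cdot,\Gamma)<T\}$ thus has measure zero, and is empty. Since $M_2$ is connected, $d_2(\cdot,\Gamma)\le r$ everywhere. Hence $U$ is defined on all of $L^2(M_2)$, and $W_2\mathcal F(\Gamma,r)$ is dense there.

For $f\in\mathcal F(\Gamma,r)$ and $|t|<T-r$ we have $\tau_tf\in\mathcal F$. So (2) gives
$$U\operatorname{Cos}_2(t)W_2f=UW_2\tau_tf=W_1\tau_t(\sigma f)=\operatorname{Cos}_1(t)UW_2f.$$
By density, $U\operatorname{Cos}_2(t)=\operatorname{Cos}_1(t)U$ for small $t$. The formula $\operatorname{Cos}(2t)=2\operatorname{Cos}(t)^2-1$ extends this to all $t$. Finally, by the spectral theorem, $Pw=\lim_{t\to0}2t^{-2}(w-\operatorname{Cos}(t)w)$, and the limit exists exactly when $w\in\operatorname{Dom}P$. This proves (c). ∎

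## 5. The operator $U$ preserves continuous functions

Regard functions as multiplication operators. For $a_j\in C(M_j;\mathbb R)$, write
$$a_1\sim a_2\quad\text{if}\quad a_1=Ua_2U^{-1}.$$
Such functions have the same range, namely their common spectrum, and hence the same supremum norm. Let $\mathfrak A_j\subset C(M_j;\mathbb R)$ be the set of functions that occur in such a pair. It is a uniformly closed algebra containing the constants, and $\sim$ is an isomorphism between $\mathfrak A_1$ and $\mathfrak A_2$.

Two self-adjoint operators agree exactly when their spectral subspaces agree. Thus
$$a_1\sim a_2\iff UL^2(\{a_2<r\})=L^2(\{a_1<r\})\ \text{ for all }r\in\mathbb R.\tag{5}$$

**Lemma 4.**

*(a) If $a_1\sim a_2$ and the zero sets $Z_j=a_j^{-1}(0)$ are nonempty, then $d_1(\cdot,Z_1)\sim d_2(\cdot,Z_2)$.*

*(b) We have $d_1(\cdot,\Gamma)\sim d_2(\cdot,\Gamma)$, and $d_1(\cdot,z)\sim d_2(\cdot,z)$ for every $z\in\Gamma$.*

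*Proof.* (a) Let $E_j=\{a_j^2<\varepsilon\}$. By (5), $UL^2(E_2)=L^2(E_1)$. Lemmas 2(b) and 3(c) then give $UL^2(E_2^r)=L^2(E_1^r)$ for every $r>0$. By (5) again, $d_1(\cdot,E_1)\sim d_2(\cdot,E_2)$. By compactness, $d_j(\cdot,E_j)\to d_j(\cdot,Z_j)$ uniformly as $\varepsilon\to0$.

(b) For nonempty open $\Sigma\subset\Gamma$, Lemma 3(b) and (5) give
$$\min(d_1(\cdot,\Sigma),T)\sim\min(d_2(\cdot,\Sigma),T).$$
By (a), $d_1(\cdot,\Sigma)\sim d_2(\cdot,\Sigma)$. Take $\Sigma=\Gamma$ for the first claim. For the second, let $\Sigma$ shrink to $z$ and take the uniform limit. ∎

The next lemma is purely geometric.

**Lemma 5.** *Let $(M,g)$ be compact and connected, and let $\Gamma\subset\partial M$ be nonempty and open. Let $\mathfrak A\subset C(M;\mathbb R)$ be a closed algebra containing the constants, $d(\cdot,\Gamma)$, and $d(\cdot,z)$ for all $z\in\Gamma$. Suppose that $d(\cdot,Z)\in\mathfrak A$ whenever $Z\neq\emptyset$ is the zero set of an element of $\mathfrak A$. Then $\mathfrak A=C(M;\mathbb R)$.*

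*Proof.* Let $X=\{x\in M^\circ:d(\cdot,x)\in\mathfrak A\}$. Applying the last hypothesis to $(a-a(x))^2+(b-b(x))^2$ gives the following rule.

> $(*)$ If the values of two functions $a,b\in\mathfrak A$ distinguish $x\in M^\circ$ from every other point of $M$, then $x\in X$.

*Step 1: $X$ has an interior point.* Fix $z_0\in\Gamma$. Choose $\delta>0$ so small that every point of the ball $B(z_0,3\delta)$ has all its nearest boundary points in $\Gamma$. Let $x\in B(z_0,\delta)\cap M^\circ$, let $z\in\Gamma$ be a nearest boundary point to $x$, and put $s=d(x,z)<\delta$.

Suppose that $y$ satisfies
$$d(y,z)=d(y,\Gamma)=s,$$
as $x$ does. Then $y\in B(z_0,3\delta)$, so $d(y,\partial M)=s=d(y,z)$. A shortest path to the boundary is a geodesic normal to it. Hence $y$ is the point at time $s$ on the inward normal geodesic from $z$. So $y=x$, and $x\in X$ by $(*)$.

*Step 2: $X$ spreads through normal balls.* Let $p$ be an interior point of $X$, and let $B(p,r)\subset M^\circ$ be a normal geodesic ball. Each point of this ball is joined to $p$ by a unique shortest path, the radial geodesic. We claim that $B(p,r)\subset X$.

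Let $x=\exp_p(s\xi)$, with $|\xi|=1$ and $0<s<r$. Choose $0<\varepsilon<s$ such that $q=\exp_p(\varepsilon\xi)\in X$. Suppose that $y$ satisfies
$$d(y,p)=s,\qquad d(y,q)=s-\varepsilon,$$
as $x$ does. The radial segment from $p$ to $q$, followed by a shortest path from $q$ to $y$, has length $s=d(p,y)$. It is therefore the radial geodesic to $y$, and its initial direction is $\xi$. So $y=x$, and $x\in X$ by $(*)$.

*Step 3: conclusion.* The radius of a normal ball can be chosen locally uniformly in its centre. By Step 2, the interior of $X$ is therefore closed in $M^\circ$. It is nonempty by Step 1, and $M^\circ$ is connected, so $X=M^\circ$. Distances to a dense set separate the points of $M$. The Stone–Weierstrass theorem finishes the proof. ∎

## 6. Proof of the theorem

By Lemmas 4 and 5, $\mathfrak A_j=C(M_j;\mathbb R)$ for $j=1,2$. By the Gelfand–Kolmogorov theorem, an isomorphism between the algebras of continuous functions on two compact Hausdorff spaces is composition with a homeomorphism. So there is a homeomorphism $\psi:M_1\to M_2$ with $b\circ\psi\sim b$ for all $b\in C(M_2;\mathbb R)$. By invariance of domain, $\psi(M_1^\circ)=M_2^\circ$.

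For $z\in\Gamma$, Lemma 4(b) gives $d_2(\psi(x),z)=d_1(x,z)$. Taking $x=z$ shows that $\psi|_\Gamma=\mathrm{id}$.

Put $c=U1\in L^2(M_1)$. Applying the operator identity $Ub=(b\circ\psi)U$ to the function $1$ gives
$$Ub=c\,(b\circ\psi)\qquad\text{for all }b\in C(M_2;\mathbb C).\tag{6}$$

**Interior smoothness.** Recall that $U\mathcal D_2=\mathcal D_1$ and that $C_c^\infty(M_j^\circ)\subset\mathcal D_j\subset C^\infty(M_j)$. Fix $x\in M_1^\circ$, and make three choices of $b$ in (6).

* Take $b\in C_c^\infty(M_2^\circ)$ equal to $1$ near $\psi(x)$. This shows that $c$ is smooth near $x$.
* Take $b=U^{-1}a$, where $a\in C_c^\infty(M_1^\circ)$ and $a(x)=1$. This shows that $c(x)\ne0$.
* Take $b\in C_c^\infty(M_2^\circ)$ equal to a coordinate function near $\psi(x)$. This shows that $\psi$ is smooth near $x$.

The same argument for $U^{-1}$ shows that $\psi^{-1}$ is smooth in the interior.

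**The coefficients.** Write $P_{g,A,V}$ for the operator with the indicated coefficients, so that
$$P_{g,A,V}\,a=-\Delta_ga-2i\,g(A,da)+\big(|A|_g^2-i\operatorname{div}_gA+V\big)a.$$
By (6) and $P_1U=UP_2$,
$$c^{-1}P_1c=P_{\psi^*g_2,\ \psi^*A_2,\ V_2\circ\psi}\qquad\text{on }C_c^\infty(M_1^\circ).\tag{7}$$
The second order terms give $\psi^*g_2=g_1$. Hence $\psi$ preserves volume, and (6) and the unitarity of $U$ give $|c|=1$. The left side of (7) is then $P_{g_1,\,A_1-ic^{-1}dc,\,V_1}$. Comparing the first order terms, and then the zeroth order terms, proves (1) in the interior.

**Smoothness up to the boundary.** Since $\psi$ is continuous on $M_1$, near a boundary point we may write it in half-ball charts that are smooth up to their closures. In the interior $\psi$ is a Riemannian isometry, so its first derivatives are bounded. It also satisfies the transformation law for the Christoffel symbols $G_1,G_2$ of the two metrics:
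$$\partial_k\partial_l\psi^m=(G_1)^p_{kl}\,\partial_p\psi^m-\big((G_2)^m_{pq}\circ\psi\big)\,\partial_k\psi^p\,\partial_l\psi^q.$$
Differentiating repeatedly shows that all derivatives of $\psi$ are bounded on the open half-ball. So $\psi$ is smooth up to the boundary, and likewise $\psi^{-1}$. The same induction applies to $c$, because $|c|=1$ and $dc=ic\,(\psi^*A_2-A_1)$. By continuity, (1) holds on $M_1$.

**The gauge on $\Gamma$.** Let $f\in\mathcal F$. By (1), $c\,(u_2^f\circ\psi)$ is a wave of the first system. It vanishes for $t\ll0$ and has boundary values $cf$. Hence (6) and Lemma 3(a) give
$$W_1(cf)=UW_2f=W_1(\sigma f).$$
If $c-\sigma$ were nowhere zero on some nonempty open set $\Sigma\subset\Gamma$, then $W_1$ would vanish on $\mathcal F(\Sigma,T)$, contrary to Lemma 2(a). So $c=\sigma>0$ on $\Gamma$. Since $|c|=1$, we conclude that $c=1$ on $\Gamma$. ∎

## References

[ABE] W. Arendt, M. Biegert, A. F. M. ter Elst, *Diffusion determines the manifold*, J. Reine Angew. Math. 667 (2012).

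[B1] M. I. Belishev, *An approach to multidimensional inverse problems for the wave equation*, Dokl. Akad. Nauk SSSR 297 (1987).

[B2] M. I. Belishev, *Boundary control in reconstruction of manifolds and metrics (the BC method)*, Inverse Problems 13 (1997).

[B3] M. I. Belishev, *A unitary invariant of semi-bounded operator in reconstruction of manifolds*, arXiv:1208.3084.

[BD] M. I. Belishev, M. N. Demchenko, *Elements of noncommutative geometry in inverse problems on manifolds*, arXiv:1306.3040.

[BK] M. I. Belishev, Y. V. Kurylev, *To the reconstruction of a Riemannian manifold via its spectral data (BC-method)*, Comm. Partial Differential Equations 17 (1992).

[E1] G. Eskin, *A new approach to hyperbolic inverse problems*, Inverse Problems 22 (2006).

[E2] G. Eskin, *A new approach to hyperbolic inverse problems II (Global step)*, Inverse Problems 23 (2007); arXiv:math/0701373.

[HLOS] T. Helin, M. Lassas, L. Oksanen, T. Saksala, *Correlation based passive imaging with a white noise source*, J. Math. Pures Appl. 116 (2018).

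[KK] A. Katchalov, Y. Kurylev, *Multidimensional inverse problem with incomplete boundary spectral data*, Comm. Partial Differential Equations 23 (1998).

[KKL] A. Katchalov, Y. Kurylev, M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall/CRC, 2001.

[KL] Y. Kurylev, M. Lassas, *Hyperbolic inverse boundary-value problem and time-continuation of the non-stationary Dirichlet-to-Neumann map*, Proc. Roy. Soc. Edinburgh Sect. A 132 (2002).

[KOP] Y. Kurylev, L. Oksanen, G. P. Paternain, *Inverse problems for the connection Laplacian*, J. Differential Geom. 110 (2018); arXiv:1509.02645.

[PS] E. Pavlechko, T. Saksala, *Uniqueness of the partial travel time representation of a compact Riemannian manifold with strictly convex boundary*, arXiv:2201.01887.

[SS] T. Saksala, A. Shedlock, *An inverse problem for symmetric hyperbolic partial differential operators on complete Riemannian manifolds*, arXiv:2503.14676.

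[Ta] D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem*, Comm. Partial Differential Equations 20 (1995).
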